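\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Av}{\mathsf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ut}{\underline{t}}

\title{Polynomial Width and Time Suffice for Shallow Neural Networks\\ in the Mean-Field Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mean-field theory suggests that gradient descent can train wide shallow networks to global optimality while they learn features. However, its general guarantees assume that the dynamics converges, and they bound neither the width nor the training time. Here, we prove that polynomial width and polynomially many steps suffice. We consider networks with ReLU units whose kink is rounded over a small angle, with both layers trained by plain gradient descent from a random initialization. The labels are arbitrary, and the inputs are either well separated on the sphere or drawn uniformly from it, in any dimension and in any number. The bounds depend only polylogarithmically on the scale of the initialization, so they hold arbitrarily far from the lazy regime. The proof does not compare the network with its mean-field limit. It shows that random initialization provides neurons that become active after any prescribed delay, and that some of them would grow faster than the dissipation of the loss allows if training stalled. As a consequence, for almost all labels, the fluctuations around the mean-field limit stay on the Monte-Carlo scale uniformly in time, with no hypothesis on the trajectory.
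\end{abstract}

\section{Introduction}
There are two main theories of why gradient descent succeeds on over-parameterized neural networks. The first applies when the output is scaled so that the parameters barely move. It shows that polynomial width and time suffice to fit arbitrary labels on separated inputs \cite{du2019,als2019}, but in this \emph{lazy} regime the network learns no features \cite{cob2019}. The second uses the mean-field scaling, under which features do evolve and training becomes a Wasserstein gradient flow as the width $m$ tends to infinity \cite{mmn2018,cb2018,rve2018}. Its central result is that, if this flow converges, then the limit is a global minimizer \cite{cb2018}. How many neurons and how much time are needed is a well-known open problem \cite{bc2022}. A natural approach is to control the deviation of the network from its mean-field limit. Chen, Rotskoff, Bruna and Vanden-Eijnden \cite{crbv2020} did so through a dynamical Central Limit Theorem (CLT), taking $m\to\infty$ before $t\to\infty$ and assuming that the mean-field flow converges fast. They asked for non-asymptotic guarantees that exploit structure in the data.

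The main goal of this paper is to provide such a guarantee, under the kind of assumption on the data that is used in the lazy regime. First, we prove that gradient descent in the mean-field scaling brings the training loss within any $\Delta>0$ of its optimum, with a width and a number of steps that are polynomial in $1/\Delta$, the sample size $n$ and the dimension $d$ (Theorem~\ref{thm:main}). No noise, regularization or resampling is used, nothing is assumed about the trajectory, and $n$ may be much larger than $d$. To our knowledge, this is the first such result for arbitrary labels with $n\gg d$. The activation equals the ReLU except within an angle of about $\eps$ from the kink, and $\eps$ may be polynomially small. Next, we return to the fluctuations. For almost all labels we prove the decay that is assumed in \cite{crbv2020}, and we obtain a bound that holds for every width and time (Theorem~\ref{thm:fluct}).

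\paragraph{Related Works:}
The conditional theorem of \cite{cb2018} was extended in \cite{woj2020,ppp2026}. Quantitative guarantees for arbitrary labels outside the lazy regime have required few samples: linearly independent inputs and large frozen outer weights in \cite{cvb2022}, orthogonal inputs in \cite{bpf2022}, and $d\gtrsim n^2$ in \cite{dpb2025}. These works are the closest to ours in aim. They treat the exact ReLU and reach zero loss. Polynomial width is also known to suffice for particular targets under Gaussian or spherical data \cite{lmz2020,mah2023,gwb2025}. The global guarantee of \cite{chizat2022} uses a modified dynamics and a number of particles exponential in the dimension, and the rates of \cite{cccf2026} for ReLU networks are local. With injected noise, rates follow from log-Sobolev inequalities, whose constants are in general exponential in the inverse temperature \cite{chizat2022b,nws2022}, or from a change of measure under the standard and lazy parameterizations \cite{tsi2026}.

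Concerning fluctuations, Glasgow and Bruna \cite{gb2026} obtain non-asymptotic bounds that are uniform in time, assuming that the square root of the mean-field loss is integrable. The rate that we prove for general labels is too slow to satisfy this condition, which is why we work directly at finite width.

Our proof borrows three ideas. The growth of neurons trapped in a superlevel set of the potential is the escape mechanism of \cite{cb2018}. The conservation of the imbalance between the layers is classical \cite{dhl2018,woj2020}. The favorable sign of the interaction term, which we use in a nonlinear form, is central in \cite{crbv2020}. The new ingredient is a supply of neurons that is available at a polynomial cost at late times, whatever the earlier history of training.

\section{Background}
\subsection{Shallow Neural Networks with a Rounded ReLU}
The inputs lie on $\Omega=\Sp^{d-1}$ with $d\ge2$. To include a bias we write $\bar x=(x,1)/\sqrt2\in\Sp^d$, as in \cite{als2019}. A neuron is a pair $\theta=(c,z)\in\R\times\R^{d+1}$, and it computes $\varphi(\theta,x)=c\,\hat\varphi(z,x)$. A probability measure $\mu$ on neurons defines the function
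\begin{equation}
f[\mu](x)=\int\varphi(\theta,x)\,\mu(d\theta).
\end{equation}
The empirical measure of $m$ neurons gives the network $f^{(m)}=\frac1m\sum_{i=1}^m c_i\hat\varphi(z_i,\cdot)$.

\begin{assumption}[Activation]\label{ass:act}
For some $0<\eps\le1/(3\sqrt d)$,
\begin{equation}
\hat\varphi(z,x)=\eps|z|\,\sigma\Big(\frac{z\cdot\bar x}{\eps|z|}\Big),\qquad \sigma(v)=v_++\tfrac16(1-|v|)_+^3 .
\end{equation}
\end{assumption}
\noindent Thus $\hat\varphi(z,x)=(z\cdot\bar x)_+$ whenever $|z\cdot\bar x|\ge\eps|z|$. The rounding makes $\varphi$ twice differentiable for $z\neq0$ and keeps it $2$-homogeneous, as in the main setting of \cite{cb2018}.

Given inputs $x_1,\dots,x_n\in\Omega$ with $n\ge2$, we minimize $\cL(\mu)=\frac1n\sum_{l=1}^n\ell_l\big(f[\mu](x_l)\big)$.

\begin{assumption}[Loss]\label{ass:loss}
Each $\ell_l$ is nonnegative and $C^2$, with $0\le\ell_l''\le1$ and $\ell_l(0)\le Y^2/2$ for some $Y\ge1$.
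\end{assumption}
\noindent We compare $\cL$ with the best loss of any predictions bounded by $Y$,
\begin{equation}
\cL_Y=\min_{y\in[-Y,Y]^n}\frac1n\sum_{l=1}^n\ell_l(y_l).
\end{equation}
For the squared loss $\ell_l(u)=\frac12(u-y_l)^2$ with labels in $[-Y,Y]$, we have $\cL_Y=0$. For the logistic loss and $Y\ge2$, we have $\cL_Y\le e^{-Y}$.

\subsection{From Gradient Descent to the Mean-Field Gradient Flow}
Write $\varphi_l=\varphi(\cdot,x_l)$. Gradient descent with step size $h>0$ is the iteration
\begin{equation}
\theta_i\leftarrow\theta_i-hm\nabla_{\theta_i}\cL=\theta_i+h\sum_{l=1}^n r_l\nabla\varphi_l(\theta_i),\qquad r_l=-\frac1n\ell_l'\big(f^{(m)}(x_l)\big).
\end{equation}
We call $r\in\R^n$ the \emph{residual}. We interpolate the iterates linearly, with step $k$ at time $kh$. Set $\ut=h\lfloor t/h\rfloor$ if $h>0$, and $\ut=t$ if $h=0$. The neuron initialized at $\theta$ then follows
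\begin{equation}\label{eq:dyn}
\dot\Theta_t(\theta)=\sum_{l=1}^n r_l(\ut)\,\nabla\varphi_l\big(\Theta_{\ut}(\theta)\big),\qquad\Theta_0(\theta)=\theta ,
\end{equation}
where $r(t)$ is the residual of the image of the initial measure under $\Theta_t$. The case $h=0$ is gradient flow. When the initial measure is the empirical measure $\mu_0^{(m)}$ of $m$ i.i.d.\ samples from $\mu_0$, we denote its image by $\mu_t^{(m)}$. When it is $\mu_0$ itself, we denote its image by $\mu_t$, and for $h=0$ this is the mean-field gradient flow. We use $\PP_0$ and $\EE_0$ for the randomness of the initialization.

\begin{assumption}[Initialization]\label{ass:init}
Under $\mu_0$, we have $|c|\le|z|$ and $0<|z|^2\le Y$. The direction $z/|z|$ is uniform on $\Sp^d$ and independent of $(c,|z|)$. For some $\tau\in(0,1]$ and for both signs, $\mu_0\big(\pm c\ge\eps|z|,\ |z|\ge\tau\big)\ge1/10$.
\end{assumption}
\noindent One example is the \emph{balanced} initialization of scale $\tau$, in which $|z|=\tau$ and $c=\pm\tau$ with a random sign. Another, for $Y\ge4\tau^2(d+1)$, is the Gaussian $\mathcal N(0,\tau^2\mathrm{Id})$ conditioned on $|c|\le|z|\le2\tau\sqrt{d+1}$, an event of probability $1-e^{-\Omega(d)}$.

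\subsection{Geometry of the Training Inputs}
Besides their number, the inputs enter our bounds through a single quantity. Let $\xi$ be uniform on the unit sphere of $\bar x_l^\perp$, and set
\begin{equation}\label{eq:p}
p=\min_{1\le l\le n}\PP\big(\xi\cdot\bar x_k\le-3\eps\ \text{ for all }k\ne l\big).
\end{equation}
This is the chance that a random hyperplane through one input leaves all the others on its negative side, with a small margin.

\begin{proposition}\label{prop:geom}
Let $\rho=\max_{k\ne l}x_k\cdot x_l$.
\begin{enumerate}
\item If $\eps\le(1-\rho)/(30\sqrt d)$, then
$p\ge\max\big\{\tfrac16(2n)^{-18/(1-\rho)^2},\ (\sqrt{1-\rho}/24)^d\big\}$.
\item If the inputs are i.i.d.\ uniform on $\Omega$, $\delta\in(0,1)$ and $\eps\le(\delta/n)^4/(60\sqrt d)$, then $p\ge(\delta/n)^{C}$ with probability at least $1-\delta$, where $C$ is an absolute constant.
\end{enumerate}
\end{proposition}
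\noindent We prove this proposition in Appendix~\ref{app:geom}. In particular, $p>0$ for any distinct inputs once $\eps$ is small.

\section{Global Convergence at Polynomial Width}
We state the main theorem in Section~\ref{sec:main} and describe the mechanism behind it in Section~\ref{sec:mech}. In Section~\ref{sec:fluct}, we apply it to the deviations from the mean-field limit.

\subsection{A Non-Asymptotic Convergence Theorem}\label{sec:main}
\begin{theorem}[Polynomial width and time]\label{thm:main}
There is an absolute constant $C_*$ with the following property. Suppose that Assumptions~\ref{ass:act}, \ref{ass:loss} and \ref{ass:init} hold and that $p>0$. For $\Delta,\delta\in(0,1]$, set
\begin{equation}
N=\frac{nY^2}{\eps\Delta},\qquad T=C_*^4\,N^5\log^3\frac{N}{p\tau}.
\end{equation}
If $m\ge T^3p^{-1}\log(2/\delta)$ and $0\le h\le T^{-5}$, then with $\PP_0$-probability at least $1-\delta$,
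\begin{equation}
\cL\big(\mu_t^{(m)}\big)\le\cL_Y+\Delta\qquad\text{for all }t\in[T,2T],
\end{equation}
and for all $t\ge T$ if $h=0$. The event on which this holds does not depend on the losses $\ell_l$ or on $h$. The same bound holds deterministically for $\mu_t$.
\end{theorem}
\noindent This theorem is proven in Appendix~\ref{app:main}. Together with Proposition~\ref{prop:geom}, it gives:

\begin{corollary}\label{cor:poly}
Consider the squared loss and the balanced initialization of scale $\tau\le1$. Suppose that the inputs have pairwise inner products bounded by a constant $\rho<1$, or that they are i.i.d.\ uniform on $\Omega$, and let $\eps$ be as in Proposition~\ref{prop:geom}. Then there are a width, an inverse step size and a number of steps, all polynomial in
\[
n,\quad 1/\eps,\quad 1/\Delta,\quad 1/\delta,\quad \log(e/\tau),
\]
such that with probability at least $1-2\delta$, gradient descent reaches a loss of at most $\Delta$ for every choice of labels in $[-1,1]^n$. The same holds at every larger width. In the first case, the degree of the polynomial depends only on $\rho$.
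\end{corollary}
\noindent The dimension enters only through $1/\eps$, which can be taken of order $\sqrt d$ for separated inputs.

\begin{remark}
No linearization around the initialization can account for this result. Since $|f[\mu]|\le\int|z|^2d\mu$ along the dynamics, fitting labels of order one forces the second moment to grow from $\tau^2$ to order one. The bounds remain polynomial when $\tau$ is exponentially small.
\end{remark}

\subsection{Delayed Neurons}\label{sec:mech}
We outline the proof for gradient flow and balanced neurons. Let $H_t(\omega)=\sum_l r_l(t)\hat\varphi(\omega,x_l)$. For a neuron with $c>0$, the direction $\omega=z/|z|$ performs gradient ascent on $H_t$, and $\log|z|$ grows at the rate $H_t(\omega)$. If the residual is nonzero and nearly constant, a neuron in the region $H_t>0$ therefore grows exponentially. This cannot last, because the dissipation of the loss allows the second moment to grow only linearly in time. The difficulty is that the region may be nearly empty by the time the residual settles. A Gr\"onwall estimate guarantees only an exponentially small mass there, which would require an exponential width.

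To get around this, consider a neuron that is barely active on $x_l$ and inactive on all other inputs. Write $\omega\cdot\bar x_l=\eps(q-1)$ with $0<q\ll1$. The neuron feels only $r_l$, so its position is a function of the cumulative residual
\begin{equation}
R_l(t)=\int_0^t r_l(\underline s)\,ds .
\end{equation}
Moreover, $\dot q\approx r_lq^2/(2\eps)$. Hence the neuron stays almost still until $R_l$ first reaches the level $2\eps/q(0)$, approximately, and it becomes fully active at that moment. This is true however $r$ behaves in the meantime. Since $q(0)$ has a density, neurons whose level is near any given value up to $T$ occur with probability $p/\mathrm{poly}(T)$. So \emph{whenever $R_l$ sets a new record, a polynomial fraction of the neurons has just become active on $x_l$}.

It remains to show that records occur at useful times. If the loss stays above $\cL_Y+\Delta$, convexity forces some $|R_l|$ to grow linearly, so records fill a polynomial fraction of $[0,T]$. On the other hand, a change in the residual must be paid for by dissipation, at a price that does not depend on how large the weights have become. Thus, for polynomially large $T$, some record is followed by a window in which $r$ is nearly constant. The neurons activated at that record then grow too much, which is a contradiction.

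\subsection{Long-Time Behavior of the Fluctuations}\label{sec:fluct}
We now take the squared loss and $h=0$. Let $f_t=f[\mu_t]$ and $f_t^{(m)}=f[\mu_t^{(m)}]$, and let $\hat\nu$ be the empirical measure of the inputs. Theorem~\ref{thm:main} and the triangle inequality give the following statement for all labels.

\begin{corollary}\label{cor:mf}
Under the assumptions of Theorem~\ref{thm:main}, $\cL(\mu_t)=O(t^{-1/5}\log^{3/5}t)$ as $t\to\infty$. With $m$ and $T$ as in that theorem, $\sup_{t\ge T}\|f_t^{(m)}-f_t\|_{\hat\nu}^2\le8\Delta$ with probability at least $1-\delta$.
\end{corollary}

\noindent For almost all labels, we can go down to the scale of the CLT.

\begin{theorem}[Fluctuations at every width and time]\label{thm:fluct}
Under Assumptions~\ref{ass:act} and \ref{ass:init}, suppose that $p>0$. For Lebesgue-almost every label vector $y\in\R^n$, there are $C,\kappa_0>0$ such that $\cL(\mu_t)\le Ce^{-\kappa_0t}$ and
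\begin{equation}\label{eq:fluct}
\EE_0\|f_t^{(m)}-f_t\|_{\hat\nu}^2\le\frac{Ce^{-\kappa_0t}}{m}+\frac{C}{m^2}\qquad\text{for all }m\ge1,\ t\ge0 .
\end{equation}
Moreover, there are events $G_m$ with $\PP_0(G_m^c)\le C/m^2$ on which $\cL(\mu_t^{(m)})\le Ce^{-\kappa_0t}$, and such that
\[
\sup_{t\ge0,\ x\in\Omega}\EE_0\big[|f_t^{(m)}(x)-f_t(x)|^2\,\mathbf 1_{G_m}\big]\le C/m .
\]
\end{theorem}
\noindent This theorem is proven in Appendix~\ref{app:fluct}. It shows that $m\,\EE_0\|f_t^{(m)}-f_t\|_{\hat\nu}^2\to0$ as $m$ and $t$ tend to infinity in any manner. In \cite[Theorem 3.5]{crbv2020}, the time average of this quantity is shown to vanish when $m\to\infty$ first, assuming that $\int_0^\infty t\,\cL(\mu_t)^{1/2}dt<\infty$. Unlike those of Theorem~\ref{thm:main}, the constants here depend on the data in a way that we do not quantify.

\section{Conclusions}
We have shown that plain gradient descent trains shallow networks in the mean-field regime with polynomial width and time, for arbitrary labels on separated or random inputs. The guarantee holds from arbitrarily small initializations, and it does not require the network to stay close to its mean-field limit.

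Several limitations remain. The exponents are large, the dependence on $1/\Delta$ is polynomial rather than logarithmic, and the result concerns the training loss only. The exact ReLU is not covered. We use the rounding both to delay neurons and to bound the curvature, and exact ReLU networks from small initialization are known to reach spurious stationary points on some datasets, even when over-parameterized \cite{bf2025}. We also use the bias and the normalization of the inputs, which allow each input to be isolated by a hyperplane. Finally, when the separation $1-\rho$ is small and the dimension is large, our bound on $1/p$ is not polynomial in $1/(1-\rho)$, whereas the bounds in the lazy regime are.

\begin{thebibliography}{99}\small
\bibitem{als2019} Z. Allen-Zhu, Y. Li and Z. Song. A convergence theory for deep learning via over-parameterization. \emph{ICML}, 2019.
\bibitem{bc2022} F. Bach and L. Chizat. Gradient descent on infinitely wide neural networks: global convergence and generalization. \emph{Proc. ICM 2022}, vol.~7, 5398--5419.
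\bibitem{bf2025} E. Boursier and N. Flammarion. Early alignment in two-layer networks training is a two-edged sword. \emph{JMLR}, 2025.
\bibitem{bpf2022} E. Boursier, L. Pillaud-Vivien and N. Flammarion. Gradient flow dynamics of shallow ReLU networks for square loss and orthogonal inputs. \emph{NeurIPS}, 2022.
\bibitem{crbv2020} Z. Chen, G. M. Rotskoff, J. Bruna and E. Vanden-Eijnden. A dynamical central limit theorem for shallow neural networks. \emph{NeurIPS}, 2020. arXiv:2008.09623.
\bibitem{cvb2022} Z. Chen, E. Vanden-Eijnden and J. Bruna. On feature learning in neural networks with global convergence guarantees. \emph{ICLR}, 2022.
\bibitem{chizat2022} L. Chizat. Sparse optimization on measures with over-parameterized gradient descent. \emph{Math. Program.}, 194, 2022.
\bibitem{chizat2022b} L. Chizat. Mean-field Langevin dynamics: exponential convergence and annealing. \emph{TMLR}, 2022.
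\bibitem{cb2018} L. Chizat and F. Bach. On the global convergence of gradient descent for over-parameterized models using optimal transport. \emph{NeurIPS}, 2018.
\bibitem{cccf2026} L. Chizat, M. Colombo, R. Colombo and X. Fern\'andez-Real. Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies. arXiv:2603.01977, 2026.
\bibitem{cob2019} L. Chizat, E. Oyallon and F. Bach. On lazy training in differentiable programming. \emph{NeurIPS}, 2019.
\bibitem{dpb2025} L. Dana, L. Pillaud-Vivien and F. Bach. Convergence of shallow ReLU networks on weakly interacting data. \emph{NeurIPS}, 2025.
\bibitem{dhl2018} S. S. Du, W. Hu and J. D. Lee. Algorithmic regularization in learning deep homogeneous models: layers are automatically balanced. \emph{NeurIPS}, 2018.
\bibitem{du2019} S. S. Du, X. Zhai, B. P\'oczos and A. Singh. Gradient descent provably optimizes over-parameterized neural networks. \emph{ICLR}, 2019.
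\bibitem{gb2026} M. Glasgow and J. Bruna. Uniform-in-time weak propagation-of-chaos in shallow neural networks. arXiv:2605.22010, 2026.
\bibitem{gwb2025} M. Glasgow, D. Wu and J. Bruna. Propagation of chaos in one-hidden-layer neural networks beyond logarithmic time. arXiv:2504.13110, 2025.
\bibitem{kos2000} K. Kurdyka, P. Orro and S. Simon. Semialgebraic Sard theorem for generalized critical values. \emph{J. Differential Geom.}, 56:67--92, 2000.
\bibitem{lmz2020} Y. Li, T. Ma and H. R. Zhang. Learning over-parametrized two-layer neural networks beyond NTK. \emph{COLT}, 2020.
\bibitem{mah2023} A. Mahankali, J. Z. HaoChen, K. Dong, M. Glasgow and T. Ma. Beyond NTK with vanilla gradient descent: a mean-field analysis of neural networks with polynomial width, samples, and time. \emph{NeurIPS}, 2023.
\bibitem{mmn2018} S. Mei, A. Montanari and P.-M. Nguyen. A mean field view of the landscape of two-layer neural networks. \emph{PNAS}, 115, 2018.
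\bibitem{nws2022} A. Nitanda, D. Wu and T. Suzuki. Convex analysis of the mean field Langevin dynamics. \emph{AISTATS}, 2022.
\bibitem{ppp2026} R. Petit, C. Poon and G. Peyr\'e. On the global convergence of gradient flow for wide shallow models beyond homogeneous nonlinearities. arXiv:2605.10775, 2026.
\bibitem{rve2018} G. M. Rotskoff and E. Vanden-Eijnden. Parameters as interacting particles: long time convergence and asymptotic error scaling of neural networks. \emph{NeurIPS}, 2018.
\bibitem{tsi2026} M. Tsipory, O. Gaash, I. Harel, N. Srebro and D. Soudry. Global convergence in deep networks via the second law of thermodynamics. arXiv:2610.24775, 2026.
\bibitem{woj2020} S. Wojtowytsch. On the convergence of gradient descent training for two-layer ReLU-networks in the mean field regime. arXiv:2005.13530, 2020.
\end{thebibliography}

\appendix
\section{Notations}\label{app:not}
The finite and infinite networks are treated together. We write $\Av$ for integration over the initial position $\theta$ against the initial measure, which is either $\mu_0^{(m)}$ or $\mu_0$. We set $\Theta_t=(c_t,z_t)$, and write $\cL_t$ for the loss and $f_l(t)$ for the output on $x_l$ at time $t$. We also define
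\[
a_t=\Av|\dot\Theta_t|^2,\qquad |r|_1=\sum_l|r_l|,\qquad \gamma=c/|z|,\qquad\omega=z/|z|,\qquad\hat\varphi_l=\hat\varphi(\cdot,x_l).
\]
The gradient on $\Sp^d$ is $\nabla_S$. In Appendix~\ref{app:main}, $C$ and the constants in $O(\cdot)$ are absolute and do not depend on $C_*$, which we take large enough. We set $\Lambda=\log(N/(p\tau))\ge1$, and often use that $T\ge C_*^4N^5$ and that $n,\ Y^2,\ 1/\eps,\ 1/\Delta$ are all at most $N$.

The function $\sigma$ is convex and $C^2$, with $0\le\sigma',\sigma''\le1$ and $0\le\sigma-v\sigma'\le1/6$. With $v=\omega\cdot\bar x_l/\eps$ and $u=\bar x_l-\eps v\omega$, so that $|u|\le1$, direct differentiation gives
\[
\nabla\hat\varphi_l=\eps\sigma(v)\,\omega+\sigma'(v)\,u,\qquad
|z|\nabla^2\hat\varphi_l=\eps^{-1}\sigma''(v)\,uu^\intercal+\eps\big(\sigma(v)-v\sigma'(v)\big)(\mathrm{Id}-\omega\omega^\intercal).
\]
Hence $0\le\hat\varphi_l\le1$ and $|\nabla_S\hat\varphi_l|\le1$ on $\Sp^d$. On the cone $\mathcal C=\{z\ne0,\ |c|\le|z|\}$ we get
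\begin{equation}\label{eq:bounds}
|\varphi_l|\le|z|^2,\qquad|\nabla\varphi_l|\le2|z|,\qquad\|\nabla^2\varphi_l\|\le2/\eps .
\end{equation}

The dynamics preserves $\mathcal C$. To see this, let $g=\sum_lr_l\nabla\hat\varphi_l(z)$, so that the velocity is $(z\cdot g,\ cg)$ by Euler's identity. The flow conserves $|z|^2-c^2$, and $|z|$ decays at most exponentially. After a full or partial step of length $s\le1/(2|g|)$, we have $|z'|\ge|z|/2$ and
\begin{equation}\label{eq:cone}
|z'|^2-c'^2=|z|^2-c^2+s^2\big(c^2|g|^2-(z\cdot g)^2\big)\ge(|z|^2-c^2)(1-s^2|g|^2)\ge0 .
\end{equation}

We may therefore modify $\varphi$ away from $\mathcal C$. Multiply it by $\chi(c^2/|z|^2)$, where $\chi$ is a piecewise polynomial $C^2$ function equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and set it to $0$ on $\{z=0\}$. The result is $2$-homogeneous and semialgebraic, with a globally Lipschitz gradient. For $h=0$, \eqref{eq:dyn} is then an ODE in $L^2$ of the initial measure with a locally Lipschitz right-hand side. Its solution is unique, and it is global because $\dot\cL_t=-a_t$.

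\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\subsection{Dissipation}
\begin{lemma}\label{lem:diss}
On $[0,2T]$, all neurons stay in $\mathcal C$, the loss is nonincreasing, and
\[
|r(t)|_1\le2Y,\qquad\int_0^{2T}a_t\,dt\le4Y^2,\qquad\Av|z_t|^2\le18TY^2 .
\]
\end{lemma}
\begin{proof}
Assumption~\ref{ass:loss} implies $|\ell_l'|\le\sqrt{2\ell_l}$. So $|r|_1\le\sqrt{2\cL}$, and $\sqrt{2\ell_l}$ is $1$-Lipschitz. As $|f_l(0)|\le Y$, we get $\cL_0\le2Y^2$. By Cauchy--Schwarz, the bound $\int_0^ta\le4Y^2$ for some $t\le2T$ implies $\Av|z_t|^2\le2Y+16TY^2\le18TY^2$. For $h=0$, the lemma now follows from $\dot\cL_t=-a_t$.

For $h>0$, consider times before $\cL_t$ first reaches $4Y^2$ or $\Av|z_t|^2$ first reaches $20TY^2$. Then $|r|_1\le3Y$, so \eqref{eq:cone} applies. Within a step, $a_t$ is constant, $\dot\cL=-a_t$ at the start, and by \eqref{eq:bounds},
\[
\ddot\cL_t=\frac1n\sum_l\ell_l''\,\dot f_l^2-\sum_lr_l(t)\ddot f_l\le\big(80TY^2+6Y/\eps\big)a_t\le a_t/h .
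\]
Thus $\cL_t$ is nonincreasing and $\int_0^ta\le2(\cL_0-\cL_t)\le4Y^2$. It follows that neither threshold is reached on $[0,2T]$.
\end{proof}

By \eqref{eq:bounds}, replacing $\Theta_{\ut}$ with $\Theta_t$ in \eqref{eq:dyn} changes the velocity by at most $32hY^2\eps^{-1}|z_t|\le\zeta|z_t|$, where $\zeta:=T^{-9/2}$. With $H_t=\sum_lr_l(\ut)\hat\varphi_l$, every neuron therefore satisfies, on $[0,2T]$,
\begin{equation}\label{eq:polar}
\dot\omega=\gamma\nabla_SH_t(\omega)+O(\zeta),\qquad
\dot\gamma=(1-\gamma^2)H_t(\omega)+O(\zeta),\qquad
\tfrac{d}{dt}\log|z|=\gamma H_t(\omega)+O(\zeta).
\end{equation}
When $c\ge0$, it also satisfies
\begin{equation}\label{eq:growth}
\tfrac{d}{dt}\log(|z|+c)=H_t(\omega)+O(\zeta).
\end{equation}

\subsection{Delayed Neurons}
Fix $l$ and write $\omega=\eps v\,\bar x_l+\sqrt{1-\eps^2v^2}\,\xi$, where $\xi$ is a unit vector orthogonal to $\bar x_l$. Suppose that $|v|\le1$ and $\xi\cdot\bar x_k\le-5\eps/2$ for all $k\ne l$. Since $\eps\le1/3$, we then have $\omega\cdot\bar x_k<-\eps$, so $\hat\varphi_k$ vanishes near $\omega$ for all $k\ne l$. In this situation, with $w(v)=\sigma'(v)(1-\eps^2v^2)$ and $r_l=r_l(\ut)$, \eqref{eq:polar} becomes
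\begin{equation}\label{eq:one}
\begin{aligned}
\dot v&=r_l\,\gamma\,w(v)/\eps+O(\zeta/\eps),&\qquad\dot\gamma&=r_l(1-\gamma^2)\eps\sigma(v)+O(\zeta),\\
\dot\xi&=O(\zeta),&\tfrac{d}{dt}\log|z|&=r_l\,\gamma\,\eps\sigma(v)+O(\zeta).
\end{aligned}
\end{equation}
For $0<\gamma\le1$ and $-1<v\le1$, define
\[
\lambda(v)=\int_{-1}^v\frac{\eps^2\sigma(u)}{w(u)}\,du,\qquad I(\gamma,v)=(1-\gamma^2)e^{2\lambda(v)} .
\]
On the region $\mathcal U=\{I\le1-\eps^2/4\}$, define the \emph{delay}
\[
Q(\gamma,v)=\int_v^0\frac{\eps\,du}{\Gamma(u)\,w(u)},\qquad\Gamma(u)=\big(1-I(\gamma,v)e^{-2\lambda(u)}\big)^{1/2}\in[\eps/2,1].
\]
Note that $\Gamma(v)=\gamma$, so $\gamma\ge\eps/2$ on $\mathcal U$. Differentiating along \eqref{eq:one} without the error terms shows that
\begin{equation}\label{eq:inv}
I,\qquad\xi,\qquad\log|z|-\lambda(v),\qquad Q+R_l\qquad\text{are constant in time.}
\end{equation}

We record some bounds. Let $q=\min(1,1+v)$. Then $\frac49q^2\le w\le1$, and $w\le q^2/2$ for $v\le0$. Convexity gives $\sigma\le(1+v)\sigma'$, so $0\le\lambda'\le3\eps^2$. Since $\sigma/\sigma'=q/3$ for $v\le0$, we have $\lambda(0)\le\eps^2/5$. Consequently,
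\begin{equation}\label{eq:start}
\gamma\ge\eps\text{ and }v\le0\quad\Longrightarrow\quad I\le e^{-3\eps^2/5}\le1-\eps^2/2 .
\end{equation}
On $\mathcal U$, the delay $Q$ has the sign of $-v$, and
\begin{equation}\label{eq:Qsize}
Q\ge2\eps(1/q-1)\ \text{ if }v\le0,\qquad Q(\gamma,1)\le-\eps .
\end{equation}
The integrand of $Q$ is at most $2/w(u)$, and its derivative in $I$ is at most $2/\eps^2$ times the integrand. Since $|\partial_vI|\le C\eps^2$ and $|\partial_\gamma I|\le C$, it follows that on $\mathcal U$
\begin{equation}\label{eq:Qder}
|\partial_vQ|\le C/q^2,\qquad|\partial_\gamma Q|\le C/(\eps^2q).
\end{equation}

For integers $0\le j\le4T/\eps$, let $J_j=[j\eps/4,(j+1)\eps/4]$. Let $S^+_{l,j}$ be the set of neurons in $\mathcal C$ with
\[
\gamma\ge\eps,\qquad|z|\ge\tau,\qquad-1<v\le0,\qquad\max_{k\ne l}\xi\cdot\bar x_k\le-3\eps,\qquad Q(\gamma,v)\in J_j .
\]
Let $S^-_{l,j}$ be its image under $c\mapsto-c$. These sets do not depend on the losses or on $h$.

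\begin{lemma}\label{lem:mass}
Every set $S^\pm_{l,j}$ has mass at least $pT^{-3}$ under $\mu_0$. With probability at least $1-\delta$, the same holds for all of them under $\mu_0^{(m)}$.
\end{lemma}
\begin{proof}
Under $\mu_0$, the variables $(c,|z|)$, $v$ and $\xi$ are independent, and $\xi$ is distributed as in \eqref{eq:p}. The density of $\eps v$ at $s\in[-\eps,0]$ is at least $\frac12(1-s^2)^{(d-2)/2}\ge1/4$, so the density of $v$ on $[-1,0]$ is at least $\eps/4$.

Fix $\gamma\ge\eps$. By \eqref{eq:start} and \eqref{eq:Qsize}, the map $v\mapsto Q(\gamma,v)$ is defined on $(-1,0]$ and takes every value in $[0,\infty)$. Where its value lies in $J_j\subset[0,2T]$, we have $q\ge\eps/(2T)$, and hence $|\partial_vQ|\le CT^2/\eps^2$. So the preimage of $J_j$ has length at least $\eps^3/(CT^2)$. Altogether,
\[
\mu_0(S^\pm_{l,j})\ge\frac{p\,\eps^4}{CT^2}\ge\frac{p}{CT^{14/5}}\ge2pT^{-3}.
\]
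There are at most $T^2$ sets. By Chernoff's bound, the probability that one of them has less than half of its expected mass is at most $T^2\exp\big(-mp/(CT^{14/5})\big)$. This is at most $\delta$ when $m\ge T^3p^{-1}\log(2/\delta)$.
\end{proof}

\begin{lemma}\label{lem:wake}
Suppose that $t_0\le T$ and $1\le R_l(t_0)=\max_{t\le t_0}R_l(t)\le T$. Then there is a $j$ such that every neuron initialized in $S^+_{l,j}$ satisfies, at time $t_0$,
\[
\gamma\ge\eps/2,\qquad|z|\ge\tau/2,\qquad\hat\varphi_l(\omega)\ge\eps/6,\qquad\hat\varphi_k(\omega)=0\ \text{ for all }k\ne l .
\]
\end{lemma}
\begin{proof}
Choose $j$ with $J_j\subset[R_l(t_0)-3\eps/4,\ R_l(t_0)-\eps/4]$, and follow a neuron from $S^+_{l,j}$. The conditions
\begin{equation}\label{eq:boot}
\gamma>0,\qquad|v|<1,\qquad I<1-\eps^2/4,\qquad Q<4YT,\qquad\max_{k\ne l}\xi\cdot\bar x_k<-5\eps/2
\end{equation}
hold at time $0$. Suppose that they hold on $[0,t_1)$, with $t_1\le t_0$. On this interval \eqref{eq:one} applies, and \eqref{eq:Qsize} gives $q\ge q_*:=\eps/(3YT)$. By \eqref{eq:Qder}, the error terms in \eqref{eq:one} change each of the quantities in \eqref{eq:inv} by at most
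\[
\frac{C\zeta T}{\eps^2q_*^2}\le\frac{CY^2}{\eps^4T^{3/2}}\le\frac{\eps^2}{8},
\]
where we used $Y^2\eps^{-6}\le N^6\le T^{6/5}$.

By continuity, at time $t_1$ we have $v\ge-1+q_*$, $\gamma\ge\eps/2$, $I\le1-3\eps^2/8$ and $\xi\cdot\bar x_k\le-3\eps+\eps^2/8$. Since $-2YT\le R_l(t_1)\le R_l(t_0)$, we also have
\[
-7\eps/8\le Q\le T+2YT+1<4YT .
\]
The lower bound and \eqref{eq:Qsize} give $v<1$. So \eqref{eq:boot} holds at $t_1$, and therefore on all of $[0,t_0]$.

At time $t_0$ we have $Q\le-\eps/4+\eps^2/8<0$. Hence $v>0$ and $\hat\varphi_l(\omega)=\eps\sigma(v)\ge\eps/6$. Since $\lambda$ is increasing and $v\le0$ initially, we also get $|z|\ge\tau e^{-\eps^2/8}\ge\tau/2$.
\end{proof}

\subsection{A Record Followed by a Quiet Window}
Set
\[
\kappa=\frac{\Delta}{4nY},\qquad b=\frac{\kappa\eps}{24}=\frac{Y}{96N},\qquad W=\frac{C_*\Lambda}{b}\in[1,T],\qquad
\eta(t)=\sup_{t\le s\le t+W}|r(\underline s)-r(\ut)|_1 .
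\]

\begin{lemma}\label{lem:quiet}
We have $\int_0^T\eta(t)^2dt\le CY^3W^2/\eps$.
\end{lemma}
\begin{proof}
Fix $t\le T$ and $s\in[t,t+W]$, and let $V=\sum_lr_l(\ut)\varphi_l$. A convex function with $\ell''\le1$ satisfies
\[
\ell(u')-\ell(u)-\ell'(u)(u'-u)\ge\tfrac12\big(\ell'(u')-\ell'(u)\big)^2 .
\]
We average this inequality over the data, and use Cauchy--Schwarz and the monotonicity of the loss:
\[
\tfrac12|r(\underline s)-r(\ut)|_1^2\le\cL_{\underline s}-\cL_{\ut}+\sum_lr_l(\ut)\big(f_l(\underline s)-f_l(\ut)\big)\le\Av\big[V(\Theta_{\underline s})-V(\Theta_{\ut})\big].
\]
Let $P=\int_{\ut}^{t+W}|\dot\Theta_u|\,du$ be the distance travelled by a neuron. Its path lies in $\mathcal C$, where $\|\nabla^2V\|\le\beta:=4Y/\eps$, and $\nabla V(\Theta_{\ut})=\dot\Theta_t$. Integrating along the path gives $V(\Theta_{\underline s})-V(\Theta_{\ut})\le|\dot\Theta_t|P+\beta P^2/2$. Hence
\[
\eta(t)^2\le a_t+(1+\beta)\,\Av P^2\le a_t+2W(1+\beta)\int_{\ut}^{t+W}a_u\,du .
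\]
Integrating over $t$ and applying Lemma~\ref{lem:diss} proves the claim.
\end{proof}

\begin{lemma}\label{lem:record}
If $\cL_T>\cL_Y+\Delta$, then there are an index $l$, a sign $\pm$ and a time $t_0\le T$ such that
\[
1\le\pm R_l(t_0)=\max_{t\le t_0}\big(\pm R_l(t)\big)\le T,\qquad\pm r_l(\underline{t_0})\ge\kappa,\qquad\eta(t_0)^2\le b/W .
\]
\end{lemma}
\begin{proof}
Let $y\in[-Y,Y]^n$ attain $\cL_Y$. By convexity and the monotonicity of the loss, for all $t\le T$,
\[
\Delta\le\cL_{\ut}-\cL_Y\le\sum_lr_l(\ut)\big(y_l-f_l(\ut)\big).
\]
Because $\varphi$ is linear in $c$, we have $\sum_lr_l(\ut)f_l(\ut)=\Av[c_{\ut}\,\dot c_t]$. Moreover,
\[
\int_0^T\Av[c_{\ut}\,\dot c_t]\,dt\ge\tfrac12\Av[c_T^2-c_0^2]-h\int_0^Ta_t\,dt\ge-Y .
\]
Thus $\Delta T\le nY\max_l|R_l(T)|+Y$, and so $|R_l(T)|\ge3\kappa T$ for some $l$. We treat the case $R_l(T)>0$, the other being symmetric. Note that $1\le\kappa T\le T/3$.

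The running maximum $M(t)=\max_{s\le t}R_l(s)$ is Lipschitz. For almost every $t$, either $\dot M(t)=0$, or $M(t)=R_l(t)$ and $\dot M(t)=r_l(\ut)\le2Y$. While it crosses $[1,3\kappa T]$, the function $M$ increases by at least $2\kappa T$, and the times with $\dot M<\kappa$ account for at most $\kappa T$ of this increase. So the times that satisfy the first two claims form a set of measure at least $\kappa T/(2Y)$. By Lemma~\ref{lem:quiet} and $\kappa\eps=Y/(4N)$, this set contains a time $t_0$ with $\eta(t_0)^2\le CY^3NW^2/T$. Finally,
\[
\frac{W\eta(t_0)^2}{b}\le\frac{CY^3N(C_*\Lambda)^3}{b^4T}\le\frac{C}{C_*Y}\le1 .\qedhere
\]
\end{proof}

\subsection{Conclusion of the Proof}
We work on the event of Lemma~\ref{lem:mass}, and suppose for contradiction that $\cL_T>\cL_Y+\Delta$. Take $l$ and $t_0$ from Lemma~\ref{lem:record}. Equation \eqref{eq:dyn} is invariant under $(c,r)\mapsto(-c,-r)$, so we may assume that the sign is $+$. Write $\eta=\eta(t_0)$, and note that $\eta^2\le b/W\le b^2$.

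Follow any neuron from the set $S^+_{l,j}$ of Lemma~\ref{lem:wake}, and let $H^0=H_{t_0}$. At time $t_0$ it satisfies $H^0(\omega)\ge\kappa\eps/6=4b$. For $t\in[t_0,t_0+W]$, we have $|H_t-H^0|\le\eta$ and $|\nabla_SH_t-\nabla_SH^0|\le\eta$ on the sphere. As long as $\gamma\ge0$, \eqref{eq:polar} therefore gives
\[
\tfrac{d}{dt}H^0(\omega_t)\ge\gamma\big(|\nabla_SH^0|^2-\eta|\nabla_SH^0|\big)-CY\zeta\ge-\eta^2/4-CY\zeta .
\]
Since $W(\eta^2/4+CY\zeta)\le b$, we get $H^0(\omega_t)\ge3b$, and hence $H_t(\omega_t)\ge2b$. In turn, $\dot\gamma\ge-C\zeta$, so $\gamma\ge\eps/2-C\zeta W>0$. These bounds thus hold throughout the window.

By \eqref{eq:growth}, $\log(|z|+c)$ grows at a rate of at least $b$ on the window, so $|z_{t_0+W}|\ge\tau e^{C_*\Lambda}/4$. The set $S^+_{l,j}$ has mass at least $pT^{-3}$, and Lemma~\ref{lem:diss} yields
\[
\frac{p\,\tau^2e^{2C_*\Lambda}}{16T^3}\le\Av|z_{t_0+W}|^2\le18TY^2 .
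\]
Since $T^4Y^2/(p\tau^2)\le C_*^{16}e^{33\Lambda}$, this implies $e^{2C_*\Lambda}\le288\,C_*^{16}e^{33\Lambda}$. As $\Lambda\ge1$, this is false for $C_*$ large enough. Hence $\cL_T\le\cL_Y+\Delta$. The loss is nonincreasing on $[0,2T]$, and on $[0,\infty)$ if $h=0$, which completes the proof.\hfill$\square$

\section{Proof of Proposition~\ref{prop:geom}}\label{app:geom}
Fix $l$, and let $o=(x_l,-1)/\sqrt2$ and $\rho_k=x_k\cdot x_l$. Every $g\in\bar x_l^\perp$ has the form $g=g_0o+(g',0)$ with $g'\perp x_l$, and then
\[
g\cdot\bar x_k=-g_0(1-\rho_k)/2+g'\cdot x_k/\sqrt2 .
\]

\emph{First bound.} Take $g$ standard Gaussian in $\bar x_l^\perp$ and $\xi=g/|g|$. With probability at least $1/2$, we have both $\max_kg'\cdot x_k\le\sqrt{2\log2n}$ and $|g'|\le2\sqrt d$. Let $A=4\sqrt{\log2n}/(1-\rho)\ge2$. Independently of $g'$, the event $g_0\in[A,A+1]$ has probability at least $e^{-9A^2/8}/\sqrt{2\pi}$. On the intersection of these events, $g\cdot\bar x_k\le-A(1-\rho)/4$ for all $k\ne l$, and $|g|\le\frac52A\sqrt d$. So $\xi\cdot\bar x_k\le-(1-\rho)/(10\sqrt d)\le-3\eps$, and $p\ge\frac16(2n)^{-18/(1-\rho)^2}$.

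\emph{Second bound.} Suppose that $|\xi-o|\le s:=\sqrt{1-\rho}/8$, which has probability at least $(s/3)^d$ by the standard covering bound. Then $\xi_0\ge0.98$ and $\xi'\cdot x_k\le s\sqrt{2(1-\rho_k)}$. Therefore $\xi\cdot\bar x_k\le-(0.49-0.125)(1-\rho_k)\le-3\eps$.

\emph{Random inputs.} A cap of Euclidean radius $s\le1$ in $\Omega$ has measure at most $s^{d-1}$. So, with probability at least $1-\delta$, all pairwise distances exceed $s=(\delta/n^2)^{1/(d-1)}$. Then $1-\rho\ge s^2/2\ge(\delta/n)^4/2$, and the first part of the proposition applies. If $d-1\ge\log(n^2/\delta)$, then $s\ge1/e$ and the first bound gives the claim. Otherwise, the second bound gives $p\ge34^{-d}s^d\ge(\delta/n)^C$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:fluct}}\label{app:fluct}
Here $h=0$ and $nr_l=y_l-f_l$. We enlarge $Y$ so that it bounds the labels. Constants may depend on the data, on $\eps$ and on $\mu_0$, but not on $m$ or $t$. We use the extension of $\varphi$ from Appendix~\ref{app:not}. Let $k(\theta)$ be the matrix with entries $\nabla\varphi_l(\theta)\cdot\nabla\varphi_{l'}(\theta)$, and let $K[\mu]=\int k\,d\mu$. Along the flow, $\dot r=-Kr/n$ and $a_t=r^\intercal Kr$.

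\subsection{A Lower Bound on the Kernel Near Interpolation}
We use the following form of Sard's theorem \cite[Theorem 3.1]{kos2000}. Let $F:\R^{n'}\to\R^n$ be $C^1$ and semialgebraic. Call $y$ a generalized critical value if there is a sequence $\vartheta_j$ with $F(\vartheta_j)\to y$ and $(1+|\vartheta_j|)\lambda_{\min}(DF\,DF^\intercal)^{1/2}(\vartheta_j)\to0$. Then these values form a semialgebraic set of dimension less than $n$.

The map $\theta\mapsto\big((\varphi_l(\theta))_l,\,k(\theta),\,|\theta|^2\big)$ is $2$-homogeneous, so its range is a cone in $\R^{n+n^2+1}$. By Carath\'eodory's theorem, its integral against any $\mu$ with a finite second moment is a sum of $J=n^2+n+2$ points of this cone. Define $F(\vartheta)=\big(\sum_{j\le J}\varphi_l(\vartheta^j)\big)_l$. For every such $\mu$ there is thus a $\vartheta$ with
\[
F(\vartheta)=\big(f[\mu](x_l)\big)_l,\qquad DF\,DF^\intercal(\vartheta)=K[\mu],\qquad|\vartheta|=B[\mu]:=\Big(\int|\theta|^2d\mu\Big)^{1/2}.
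\]
Suppose that $y$ is not a generalized critical value of $F$, which holds for almost every $y$. Then there is an $\alpha>0$ such that, for every $\mu$,
\[
n|r|\le\alpha\quad\Longrightarrow\quad(1+B[\mu])\,\lambda_{\min}(K[\mu])^{1/2}\ge\alpha .
\]

By Theorem~\ref{thm:main}, there is a time $t_1$ at which the mean-field flow satisfies $n|r|\le\alpha/2$. Consider any of our flows, of finite or infinite width, that satisfies $n|r(t_1)|\le\alpha$. For $t\ge t_1$,
\[
-\frac{d}{dt}\,n|r|=\frac{a_t}{|r|}\ge\lambda_{\min}(K)^{1/2}\sqrt{a_t}\ge\alpha\,\frac{d}{dt}\log(1+B).
\]
So $1+B$ grows by at most a factor $e$ after $t_1$. Its value at $t_1$ is bounded deterministically, because $\int a\le2Y^2$. Hence there is a deterministic $\kappa_0>0$ such that, for any such flow,
\begin{equation}\label{eq:PL}
K/n\succeq\kappa_0\,\mathrm{Id}\ \text{ for }t\ge t_1,\qquad|r(t)|\le Ce^{-\kappa_0t}\ \text{ for }t\ge0 .
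\end{equation}
This proves the claim on $\cL(\mu_t)$.

\subsection{Comparison with the Mean-Field Flow}
We mark finite-width quantities with the superscript $(m)$. Set
\[
u_t=r^{(m)}(t)-r(t),\quad U_t=\int_0^t|u_s|\,ds,\quad X_t=\Big\|\int k(\Theta_t)\,d\big(\mu_0^{(m)}-\mu_0\big)\Big\|,\quad Z=|u_0|+\int_0^\infty|r(t)|X_t\,dt .
\]
By \eqref{eq:PL}, the mean-field trajectories are uniformly bounded. So $|u_0|$ and $X_t$ are norms of centered averages of bounded i.i.d.\ variables, and their $L^4(\PP_0)$ norms are at most $C/\sqrt m$. By Minkowski's inequality, the same is true of $Z$.

Consider a time interval starting at $0$ on which $\int|r^{(m)}|\le C$. Since $\nabla\varphi_l$ is Lipschitz, Gr\"onwall's inequality gives $|\Theta_t^{(m)}-\Theta_t|\le CU_t$ on $\operatorname{supp}\mu_0$, and therefore $\|K_t^{(m)}-K_t\|\le CU_t+X_t$. From $n\dot u=-K^{(m)}u-(K^{(m)}-K)r$ we get
\begin{equation}\label{eq:u}
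\frac{d}{dt}|u_t|\le-\frac1n\lambda_{\min}\big(K_t^{(m)}\big)|u_t|+C|r(t)|\,(U_t+X_t).
\end{equation}
This always applies on $[0,t_1]$, where it yields $|u_t|+U_t\le C_1Z$ for a constant $C_1$. Let $G_m=\{C_1Z\le\alpha/(2n)\}$. Markov's inequality gives $\PP_0(G_m^c)\le C/m^2$.

On $G_m$, the finite network satisfies $n|r^{(m)}(t_1)|\le\alpha$. So it obeys \eqref{eq:PL}, and \eqref{eq:u} holds for all times. Integrating \eqref{eq:u} from $t_1$ gives $\kappa_0U_t\le CZ+C\int_{t_1}^t|r(s)|U_s\,ds$. Since $|r|$ is integrable, Gr\"onwall's inequality gives $U_\infty\le CZ$. Inserting this into \eqref{eq:u}, we find that on $G_m$,
\[
|u_t|\le Ce^{-\kappa_0t}\Big((1+t)Z+\int_0^tX_s\,ds\Big).
\]
Hence $\EE_0[|u_t|^2\mathbf 1_{G_m}]\le Ce^{-\kappa_0t}/m$. On $G_m^c$ we have $|u_t|\le C$, because both losses are nonincreasing. This proves \eqref{eq:fluct}.

Finally, on $G_m$ and for any $x\in\Omega$,
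\[
|f_t^{(m)}(x)-f_t(x)|\le CU_\infty+\Big|\int\varphi(\Theta_t,x)\,d\big(\mu_0^{(m)}-\mu_0\big)\Big| .
\]
Both terms have second moments of at most $C/m$ on $G_m$, uniformly in $t$ and $x$.\hfill$\square$

\end{document}
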